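\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ll}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\Cc}{\mathcal C}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\X}{\boldsymbol X}
\newcommand{\V}{\boldsymbol V}
\newcommand{\RR}{\boldsymbol R}
\newcommand{\ts}{\mathsf t}
\newcommand{\xs}{\mathsf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Uniqueness and Lagrangianity for the continuity equation:\\ $BV$ vector fields and the sharp integrability in time and space}
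\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bb$ be a $BV$ vector field on $\R^n$ with bounded divergence, and let $u$ be a locally integrable solution of the continuity equation, of arbitrary sign. We prove that $u$ is transported by the flow of $\bb$ if the power $1-1/n$ of its maximal function is integrable against the part of $|D\bb|$ that exceeds some time-integrable threshold. This extends Ambrosio's theorem to unbounded solutions and improves the recent results of Colombo--Sorella and of Huysmans on Sobolev fields. As a consequence we determine all the exponents, endpoints included, for which fields in $L^\alpha_tW^{1,p}_x$ have unique solutions in $L^\beta_tL^q_x$. We also prove a conjecture of Huysmans on non-uniqueness in the critical space $W^{1,n}$. The main tool is a slicing lemma for curves that are not monotone in time.
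\end{abstract}

\section{Introduction and statement of the main results}

The subject of this note is the least integrability that forces a distributional solution of the continuity equation to follow the flow of the vector field. We find it in the scale of Lebesgue and Sobolev spaces, by means of a criterion that applies to $BV$ fields as well.

Fix $n\ge2$ and $T>0$. Our standing assumptions on the vector field are
\begin{equation}\label{e:b}
\begin{aligned}
&\bb\in L^1\big([0,T];BV_\loc(\R^n;\R^n)\big),\qquad \diver\bb\in L^1\big([0,T];L^\infty(\R^n)\big),\\
&\frac{|\bb|}{1+|x|}\in L^1\big([0,T];L^1(\R^n)\big)+L^1\big([0,T];L^\infty(\R^n)\big)\quad\text{or $\bb$ is periodic in $x$.}
\end{aligned}
\end{equation}
Given $u_0\in L^1_\loc(\R^n)$, a \emph{solution} of
\begin{equation}\label{e:pde}
\partial_tu+\diver(\bb u)=0,\qquad u(0,\cdot)=u_0
\end{equation}
is a function $u$ such that $u,\bb u\in L^1_\loc([0,T]\times\R^n)$ and \eqref{e:pde} holds in the sense of distributions. No sign condition is imposed. We write $L^\beta_tL^q_x$ for $L^\beta([0,T];L^q_\loc)$, and similarly for other spaces.

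DiPerna and Lions \cite{DPL} proved uniqueness in $L^\infty_tL^q_x$ for $\bb\in L^1_tW^{1,p}_x$ when $1/p+1/q\le1$, and Ambrosio \cite{AMB} proved it for bounded solutions and $BV$ fields. Caravenna and Crippa \cite{CC1} announced uniqueness in $L^1_\loc$ for continuous Sobolev fields with $p>1$. In that generality the statement is false, by an example of Modena and Sz\'ekelyhidi \cite{MS2}. The corrected version \cite{CC2} covers $\bb\in L^\infty_tW^{1,p}_x$ with $p>n$, under the hypothesis that forward-backward integral curves are trivial for almost every starting point.

The relevant condition on the space exponents has turned out to be
\begin{equation}\label{e:space}
\frac1p+\frac{n-1}{n}\,\frac1q\le1,\qquad (p,q)\ne(n,1).
\end{equation}
Bru\`e, Colombo and De Lellis \cite{BCD} proved uniqueness of nonnegative solutions when the inequality is strict. Bru\`e, Colombo and Kumar \cite{BCK} disproved it when the inequality fails. Very recently, R.~Colombo and Sorella \cite{CS} and Huysmans \cite{HUY} showed independently, on the torus, that \eqref{e:space} gives uniqueness of signed solutions in $L^\infty_tL^q_x$ for $\bb\in L^1_tW^{1,p}_x$. For divergence-free fields, Huysmans allows $\bb\in L^\alpha_tW^{1,p}_x$ and $u\in L^\beta_tL^q_x$ with
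\begin{equation}\label{e:timeH}
\frac1\alpha+\frac{n-1}{n}\,\frac1\beta\le1 .
\end{equation}
He deduces this from the following criterion: if $\bb\in L^1_tW^{1,1}_x$, $u_0=0$ and $(Mu)^{1-1/n}|\nabla\bb|$ is integrable, where $M$ is the maximal function in space, then $u=0$.

These works leave three questions open. They do not cover $BV$ fields. Condition \eqref{e:timeH} is known to be sharp only when equality holds in \eqref{e:space}; see \cite[\S1.1]{HUY}. Finally, non-uniqueness for the pair $(p,q)=(n,1)$ is the content of \cite[Conjecture 1.4]{HUY}. We address all three.

Write $D\bb_t=\nabla\bb(t,\cdot)\,\Ll^n+D^s\bb_t$ for the Lebesgue decomposition of the space derivative. For every $x$ set
\[
Mu(t,x):=\sup_{0<r\le1}\frac1{\Ll^n(B_r)}\int_{B_r(x)}|u(t,y)|\,dy .
\]

\begin{theorem}\label{T:main}
Let $\bb$ satisfy \eqref{e:b} and let $u$ be a solution of \eqref{e:pde}. Assume that for every $R>0$ there is a nonnegative $\Lambda\in L^1(0,T)$ such that
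\begin{equation}\label{e:crit}
\int_0^T\!\!\int_{B_R}(Mu)^{1-\frac1n}\big(|\nabla\bb|-\Lambda(t)\big)_+\,dx\,dt+\int_0^T\!\!\int_{B_R}(Mu)^{1-\frac1n}\,d|D^s\bb_t|\,dt<\infty .
\end{equation}
Then $u$ is Lagrangian (Definition \ref{d:lagr}). In particular $u$ is renormalized, and it is the only solution with datum $u_0$ that satisfies this assumption.
\end{theorem}

Huysmans' criterion is the case $\Lambda=0$, $D^s\bb=0$. The freedom to choose $\Lambda$ gives the exact range of exponents.

\begin{theorem}\label{T:range}
Let $p,q,\alpha,\beta\in[1,\infty]$ and consider the condition
\begin{equation}\label{e:time}
\frac1\alpha+\frac\theta\beta\le1,\qquad\text{where}\quad \theta:=\frac{(n-1)/p}{\,n-(n-1)/q\,}.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{e:space} and \eqref{e:time} hold, and $\bb\in L^\alpha_tW^{1,p}_x$ satisfies \eqref{e:b}, then every solution $u\in L^\beta_tL^q_x$ of \eqref{e:pde} is Lagrangian, and hence determined by $u_0$.
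\item[(ii)] If \eqref{e:space} or \eqref{e:time} fails, there are a divergence-free $\bb\in L^\alpha_tW^{1,p}_x$ satisfying \eqref{e:b} and a nonzero solution $u\in L^\beta_tL^q_x$ with $u_0=0$.
\end{enumerate}
\end{theorem}

The pair $(n,1)$ in part (ii) is covered by the next result, which proves \cite[Conjecture 1.4]{HUY}. Here $L^{n,s}$ is the Lorentz space.

\begin{theorem}\label{T:critical}
Let $1<s\le n$ and let $I\Subset(0,T)$ be an open interval. There are a divergence-free field $\bb\in C([0,T];W^{1,n}(\T^n))$ with $\nabla\bb\in C([0,T];L^{n,s}(\T^n))$ and a nonzero solution $u\in C([0,T];L^1(\T^n))$ such that $u\ge-1$ and $u(t,\cdot)=0$ for $t\notin I$.
\end{theorem}

\begin{remark}
Under \eqref{e:space} we have $\theta\le(n-1)/n$, with equality only when equality holds in \eqref{e:space}. For all other $(p,q)$, condition \eqref{e:time} is therefore strictly weaker than \eqref{e:timeH}. In the class $u\in L^1_\loc$ of \cite{CC1}, uniqueness holds for all admissible $\bb\in L^\alpha_tW^{1,p}_x$ if and only if
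\[
p>n\qquad\text{and}\qquad\frac1\alpha+\frac{n-1}p\le1,
\]
whereas \eqref{e:timeH} requires $\alpha\ge n$. As another example, a solution of the Euler vorticity equation on $\T^2$ is renormalized if it belongs to $L^{2p/(2p-1)}_tL^p_x$ for some $3/2\le p<\infty$. The case $p=3/2$ is in \cite[Theorem 1.2]{HUY}.
\end{remark}

\begin{remark}
For $BV$ fields, \eqref{e:crit} holds with $\Lambda=0$ if $\bb\in L^\alpha_tBV_x$ and $u\in L^\beta_tL^\infty_x$ with \eqref{e:timeH}. This is sharp by Theorem \ref{T:range}(ii). Unbounded profiles are allowed too. Suppose that $|D\bb_t|(B_r(x))\le h(t)r^{n-1}$ for $r\le1$, with $h\in L^1$, as for a vortex sheet. Suppose also that $|u|\le C(1+|x-x_0(t)|^{-a})$ with $0<a<n$. Then $Mu$ obeys a bound of the same form, and \eqref{e:crit} holds even if $x_0(t)$ lies on the sheet.
\end{remark}

\begin{remark}
When the inequality in \eqref{e:space} fails, Theorem \ref{T:range}(ii) is the theorem of \cite{BCK}. When \eqref{e:time} fails, it follows from the method of Cheskidov and Luo \cite{CL}. We believe that this case is contained in a refinement of \cite{CL} due to Wu (reference [43] of \cite{HUY}), and we claim no novelty for it. We include a proof because it uses the same iteration as Theorem \ref{T:critical}. A version of Theorem \ref{T:critical} with $L^\infty$ in place of continuity in time is asserted in \cite[Remark 1.2]{CS}. The value $s=1$ is excluded by \cite{CS,HUY}.
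\end{remark}

Here is the idea of the proof of Theorem \ref{T:main}. As in \cite{AB,CS}, we use Smirnov's theorem to decompose the space-time field $(u,\bb u)$ into forward-backward curves. We must show that almost every curve stays on one trajectory of the flow. A curve can cross a time slice many times, and this rules out a direct Gronwall argument. Colombo and Sorella overcame the difficulty by following in time the cost of an optimal matching of the crossing points. We use a variant of their idea, in which the pairs respect the order along the curve and may skip any number of crossing points.

This cost has two useful properties. It never exceeds the diameter of the slice, however many points the slice contains; this is why gradients below $\Lambda(t)$ are harmless. Moreover, the optimal pairs span disjoint balls. After averaging over the curves, this produces the weight $(Mu)^{1-1/n}$ that Huysmans found by an Eulerian argument. To deal with $D^s\bb$ we measure lengths in an anisotropic norm, in the spirit of \cite{BOU,AMB,BB}. Stretching one direction by a factor $\lambda$ gains $\lambda^{-1}$ on the derivative and loses only $\lambda^{1-1/n}$ on the weight.

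The tools we need are collected in \S\ref{s:prelim}. In \S\ref{s:proof} we prove Theorem \ref{T:main} from an inequality for a single curve, which is established in \S\ref{s:slicing}. Theorems \ref{T:range} and \ref{T:critical} are proved in \S\ref{s:range}.

\section{Some preliminaries}\label{s:prelim}

We denote by $C_n$ constants that depend only on $n$, by $\omega_n$ the volume of the unit ball, and by $|\cdot|$ the Euclidean norm of vectors and matrices. We fix Borel representatives of $\bb$ and $u$.

Under \eqref{e:b} there is a regular Lagrangian flow $\X:[0,T]^2\times\R^n\to\R^n$, with the following properties \cite{DPL,AMB,AC}.
\begin{enumerate}
\item[(F1)] For every $s$ and a.e.\ $x$, the map $\X(\cdot,s,x)$ is an absolutely continuous integral curve of $\bb$ with $\X(s,s,x)=x$.
\item[(F2)] There is $C_{\X}$ such that $\X(t,s,\cdot)_\#\Ll^n\le C_{\X}\Ll^n$ for all $t,s$.
\item[(F3)] For all $s,s'$ and a.e.\ $x$, we have $\X(\cdot,s',\X(s',s,x))=\X(\cdot,s,x)$.
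\item[(F4)] $\int\varphi\,dx=\int\varphi(\X(t,0,y))J(t,y)\,dy$, where $J(t,y):=\exp\int_0^t\diver\bb(s,\X(s,0,y))\,ds$.
\end{enumerate}

\begin{definition}\label{d:lagr}
A solution $u$ is \emph{Lagrangian} if $u(t,\X(t,0,y))\,J(t,y)=u_0(y)$ for a.e.\ $(t,y)$.
\end{definition}

Let $G\in C^1(\R)$ with $G(z)$ and $zG'(z)$ bounded. By (F4) and the chain rule along trajectories, a Lagrangian solution satisfies $\partial_tG(u)+\diver(\bb G(u))=(G(u)-uG'(u))\diver\bb$ with datum $G(u_0)$. That is, it is renormalized.

Set $\sigma:=|D^s\bb_t|\,dt$. By Alberti's rank-one theorem \cite{ALB} there are Borel unit vector fields $\xi,\nu$ such that
\begin{equation}\label{e:rank}
D^s\bb_t\,dt=(\xi\otimes\nu)\,\sigma,\qquad \xi\cdot\nu=0\quad\sigma\text{-a.e.}
\end{equation}
The orthogonality holds because $\diver\bb$ has no singular part.

We say that $x$ is a Lebesgue point of $f$ if the averages of $|f-f(x)|$ on $B_r(x)$ tend to $0$. We need a standard potential estimate.

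\begin{lemma}\label{l:potential}
Let $f\in BV_\loc(\R^n;\R^n)$, let $P\neq Q$ be Lebesgue points of $f$, and let $B$ be the open ball with diameter $[P,Q]$. Then
\[
|f(P)-f(Q)|\le C_n\int_B\big(|z-P|^{1-n}+|z-Q|^{1-n}\big)\,d|Df|(z).
\]
\end{lemma}

\begin{proof}
The balls $B^j:=P+2^{-j}(B-P)$, of radius $r_j$, are nested. The averages $f_j$ of $f$ on $B^j$ tend to $f(P)$. The Poincar\'e inequality gives $|f_{j+1}-f_j|\le C_nr_j^{1-n}|Df|(B^j)$. Since $|z-P|<2r_j$ on $B^j$, summing over $j$ gives $|f(P)-f_0|\le C_n\int_B|z-P|^{1-n}\,d|Df|$. The same holds for $Q$.
\end{proof}

For a Lipschitz curve $\gamma:[0,1]\to\R^{1+n}$ put $[\gamma]:=\gamma_\#(\dot\gamma\,ds)$. We use Smirnov's theorem in the following form; see \cite[Theorem C]{SMI} and \cite{PS}.

\begin{theorem}\label{T:smirnov}
Let $\V$ be a finite vector measure on $\R^{1+n}$ whose divergence is a finite measure. There are a divergence-free measure $\V_0$ and a finite Borel measure $\eta$, concentrated on injective Lipschitz curves with constant speed, such that
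\[
\V=\V_0+\int[\gamma]\,d\eta,\qquad |\V|=|\V_0|+\int\gamma_\#(|\dot\gamma|\,ds)\,d\eta .
\]
The images of $\eta$ under $\gamma\mapsto\gamma(0)$ and $\gamma\mapsto\gamma(1)$ are $(\diver\V)^+$ and $(\diver\V)^-$ respectively.
\end{theorem}

Testing the first identity with $\V/|\V|$ and comparing with the second, we see that $\eta$-a.e.\ curve satisfies $\dot\gamma=|\dot\gamma|\,\frac{\V}{|\V|}(\gamma)$ almost everywhere.

Finally, let $\gamma=(\ts,\xs)$ be an absolutely continuous curve in $\R\times\R^n$. Its \emph{slice} at time $t$ is $\gamma_t:=\{\xs(s):\ts(s)=t\}$. We call $t$ a \emph{regular level} if $\ts^{-1}(t)$ is finite and $\gamma$ is differentiable, with $\dot\ts\ne0$, at each of its points. By the area formula almost every level is regular, and $\ts$ maps null sets to null sets.

\section{Proof of Theorem \ref{T:main}: disintegration along forward-backward curves}\label{s:proof}

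\paragraph*{Step 0.}
For a.e.\ $\tau\in(0,T)$ we have $u(\tau,\cdot)\in L^1_\loc$ and
\[
\int_0^\tau\!\!\int u\,(\partial_t\varphi+\bb\cdot\nabla\varphi)\,dx\,dt=\int u(\tau,\cdot)\varphi(\tau,\cdot)\,dx-\int u_0\,\varphi(0,\cdot)\,dx\qquad\forall\varphi\in C^1_c(\R^{1+n}).
\]
Fix such a $\tau$ and $R>0$. Let $F$ be the set of those $y$ for which $\X(t,\tau,y)\in B_R$ for all $t\in[0,\tau]$. For a set $E$ write $E':=\{y:\X(\tau,0,y)\in E\}$. As $R\uparrow\infty$, the sets $F$ exhaust almost all of $\R^n$. By (F2)--(F4), it is therefore enough to prove that
\begin{equation}\label{e:goal}
\int_Eu(\tau,x)\,dx=\int_{E'}u_0(y)\,dy\qquad\text{for every Borel set }E\subset F .
\end{equation}

Take $\chi\in C_c^\infty(\R^n;[0,1])$ equal to $1$ on $B_{R+1}$, and set $\V:=\chi u\,\mathbf 1_{\{0<t<\tau\}}(1,\bb)$. Then $\V\in L^1(\R^{1+n})$ and
\[
\diver\V=\delta_0\otimes\chi u_0\Ll^n-\delta_\tau\otimes\chi u(\tau,\cdot)\Ll^n+\mathbf 1_{\{0<t<\tau\}}\,u\,\bb\cdot\nabla\chi\,\Ll^{n+1}.
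\]
Let $\eta$ be given by Theorem \ref{T:smirnov}. Almost every curve $\gamma=(\ts,\xs)$ lies in $[0,\tau]\times\R^n$ and satisfies
\begin{equation}\label{e:fb}
\dot\ts\ne0,\qquad\dot\xs=\bb(\gamma)\,\dot\ts\qquad\text{a.e. in }[0,1].
\end{equation}
For Borel $f\ge0$, the area formula and the identity $|\dot\ts|=|\dot\gamma|/|(1,\bb(\gamma))|$ give
\begin{equation}\label{e:area}
\int\!\!\int_0^\tau\sum_{s\in\ts^{-1}(t)}f(t,\xs(s))\,dt\,d\eta=\int\!\!\int_0^1f(\gamma)\,|\dot\ts|\,ds\,d\eta\le\int_0^\tau\!\!\int f\,|u|\,dx\,dt .
\end{equation}
Hence, for a.e.\ $t$,
\begin{equation}\label{e:slice}
\eta\{\gamma:\gamma_t\cap B\ne\emptyset\}\le\int_B|u(t,x)|\,dx\qquad\text{for all Borel sets }B\subset\R^n .
\end{equation}
The endpoints lying on $\{t=0\}$ or $\{t=\tau\}$ have an absolutely continuous distribution, so null sets of such points can be ignored.

\begin{claim}\label{c:claim}
The following holds for $\eta$-a.e.\ $\gamma$. If $(\tau,y)$ is an endpoint of $\gamma$ and $y\in F$, then $\gamma$ lies in the graph of $\X(\cdot,\tau,y)$. If $(0,y)$ is an endpoint of $\gamma$ and $y\in F'$, then $\gamma$ lies in the graph of $\X(\cdot,0,y)$.
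\end{claim}

The claim implies \eqref{e:goal}. Indeed, the curves in the claim stay in $[0,\tau]\times B_R$, where $\diver\V$ is concentrated on $\{t=0\}\cup\{t=\tau\}$. Being injective, they join the two ends of the graph. So, up to $\eta$-null sets, a curve ends in $\{\tau\}\times E$ if and only if it starts in $\{0\}\times E'$, and it starts in $\{\tau\}\times E$ if and only if it ends in $\{0\}\times E'$. Therefore $-\diver\V(\{\tau\}\times E)=\diver\V(\{0\}\times E')$, which is \eqref{e:goal}.

\paragraph*{Step 1.}
The four cases of the claim are exchanged by reversing time and by reversing the parameter of the curves. Nothing below is affected by these operations, so we treat only the case $\gamma(0)=(\tau,y)$.

Fix $K>0$. Let $\G$ be the set of curves with $\gamma(0)=(\tau,y)$, $y\in F$ and $C_{\X}|u(\tau,y)|\le K$ which do \emph{not} lie in the graph of $Y_\gamma:=\X(\cdot,\tau,y)$. Since $K$ is arbitrary, it suffices to show that $\eta(\G)=0$. By (F2),
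\begin{equation}\label{e:compr}
\eta\{\gamma\in\G:Y_\gamma(t)\in B\}\le K\Ll^n(B)\qquad\text{for all $t\in[0,\tau]$ and all Borel sets $B$.}
\end{equation}
By \eqref{e:area} and \eqref{e:compr}, after discarding an $\eta$-null set we may assume that each $\gamma\in\G$ has these properties:
\begin{itemize}
\item \eqref{e:fb} holds, and $Y_\gamma$ is an integral curve of $\bb$;
\item for a.e.\ $t$, all points of $\gamma_t\cup\{Y_\gamma(t)\}$ are Lebesgue points of $\bb(t,\cdot)$.
\end{itemize}
Let $\Lambda$ be as in \eqref{e:crit} for the ball $B_{R+1}$, and put $\Omega:=[0,\tau]\times B_{R+1}$.

\paragraph*{Step 2.}
Fix $\lambda\ge1$ and a smooth field $A(t,x)$ of symmetric matrices, with bounded first derivatives and $\Id\le A\le\lambda\,\Id$. It will be chosen in Step 4. Define the measure
\[
\mu:=\det A\,\Big(\lambda\big(|\nabla\bb|-\Lambda\big)_+\Ll^{n+1}+\big|A(\xi\otimes\nu)A^{-1}\big|\,\sigma\Big).
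\]
For $\gamma\in\G$ and $0<\eps\le1/4$ set
\begin{align*}
L_\gamma(t)&:=\lambda\Lambda(t)+\|\nabla_{t,x}A\|_\infty\big(1+|\bb(t,Y_\gamma(t))|\big),\\
d_\gamma(t,x)&:=\min\big\{|A(t,x)(x-y)|:\ y\in\gamma_t\cup\{Y_\gamma(t)\}\big\},\\
I_\gamma^\eps&:=\big\{t\in[0,\tau]:\ 0<|y-Y_\gamma(t)|\le\eps\text{ for some }y\in\gamma_t\big\},\\
\Omega_\gamma^\eps&:=\big\{(t,x):\ t\in I^\eps_\gamma,\ |A(t,x)(x-Y_\gamma(t))|<4\eps\big\}\subset\Omega .
\end{align*}
These objects are Borel in $(\gamma,t,x)$, because the compact set $\gamma_t$ depends upper semicontinuously on $(\gamma,t)$. The next lemma, proved in \S\ref{s:slicing}, gives a lower bound for the cost of leaving a trajectory.

\begin{lemma}\label{l:curve}
For every $\gamma\in\G$ and all sufficiently small $\eps>0$,
\begin{equation}\label{e:curve}
1\le C_n\int_{I^\eps_\gamma}L_\gamma\,dt+\frac{C_n}\eps\int_{\Omega^\eps_\gamma}d_\gamma^{\,1-n}\,d\mu .
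\end{equation}
\end{lemma}

\paragraph*{Step 3.}
We integrate \eqref{e:curve} over $\G$ and let $\eps\downarrow0$. If $\gamma_t$ is finite, then $t\notin I^\eps_\gamma$ for small $\eps$. By \eqref{e:compr}, the function $L_\gamma(t)$ is integrable on $\G\times[0,\tau]$. Dominated convergence therefore gives
\begin{equation}\label{e:vanish}
\int_\G\int_{I^\eps_\gamma}(1+L_\gamma)\,dt\,d\eta\longrightarrow0 .
\end{equation}

For the second term of \eqref{e:curve}, set $\G^\eps_{t,x}:=\{\gamma\in\G:(t,x)\in\Omega^\eps_\gamma\}$ and $m_\eps(t,x):=\eta(\G^\eps_{t,x})$. By \eqref{e:compr} and \eqref{e:vanish},
\begin{equation}\label{e:m}
\frac{m_\eps}{\eps^n}\le\frac{4^n\omega_nK}{\det A},\qquad\int_\Omega\frac{m_\eps}{\eps^n}\,dx\,dt\le4^n\omega_n\int_\G\Ll^1(I^\eps_\gamma)\,d\eta\longrightarrow0 .
\end{equation}
If $d_\gamma(t,x)<r$, then $\gamma_t\cup\{Y_\gamma(t)\}$ meets $B_r(x)$. Thus, for a.e.\ $t$, \emph{every} $x$ and every $r>0$,
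\[
\eta\{\gamma\in\G^\eps_{t,x}:d_\gamma(t,x)<r\}\le\min\{a\,r^n,\,m_\eps(t,x)\},\qquad a:=\omega_n\big(Mu(t,x)+K\big).
\]
For $r\le1$ this follows from \eqref{e:slice} and \eqref{e:compr}, and for $r>1$ from \eqref{e:m}. As in Hedberg's inequality \cite{HED}, the layer-cake formula yields
\[
\int_{\G^\eps_{t,x}}d_\gamma(t,x)^{1-n}\,d\eta\le(n-1)\int_0^\infty r^{-n}\min\{a\,r^n,m_\eps\}\,dr=n\,a^{1-\frac1n}m_\eps^{\frac1n}.
\]
Put $w:=(Mu+K)^{1-1/n}$. By Fubini's theorem,
\[
\int_\G\frac1\eps\int_{\Omega^\eps_\gamma}d_\gamma^{\,1-n}\,d\mu\,d\eta\le C_n\int_\Omega w\,\Big(\frac{m_\eps}{\eps^n}\Big)^{\frac1n}d\mu .
\]
By \eqref{e:b} and \eqref{e:crit}, $w$ is $\mu$-integrable on $\Omega$. By \eqref{e:m}, the function $m_\eps/\eps^n$ is bounded and tends to $0$ in Lebesgue measure. So the contribution of the absolutely continuous part of $\mu$ tends to $0$. On the singular part we use the first bound in \eqref{e:m}. Fatou's lemma, applied to \eqref{e:curve}, then gives
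\begin{equation}\label{e:final}
\eta(\G)\le C_nK^{\frac1n}\int_\Omega w\,(\det A)^{1-\frac1n}\,\big|A(\xi\otimes\nu)A^{-1}\big|\,d\sigma .
\end{equation}
For a Sobolev field we have $\sigma=0$, and the proof ends here with $A=\Id$.

\paragraph*{Step 4.}
Choose $\nu_j\in C_c^\infty(\R^{1+n};\R^n)$ with $|\nu_j|\le1$ and $\nu_j\to\nu$ $\sigma$-a.e.\ in $\Omega$. Apply \eqref{e:final} to $A_j:=\Id+(\lambda-1)\nu_j\otimes\nu_j$. The limit $A=\Id+(\lambda-1)\nu\otimes\nu$ satisfies $\det A=\lambda$ and $A^{-1}\nu=\lambda^{-1}\nu$. By \eqref{e:rank} it also satisfies $A\xi=\xi$. Hence $|A(\xi\otimes\nu)A^{-1}|=\lambda^{-1}$, and dominated convergence gives
\[
\eta(\G)\le C_nK^{\frac1n}\lambda^{-\frac1n}\int_\Omega w\,d\sigma .
\]
The integral is finite and does not depend on $\lambda$. Letting $\lambda\uparrow\infty$ we obtain $\eta(\G)=0$. This proves Claim \ref{c:claim}, and with it Theorem \ref{T:main}. \qed

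\section{Proof of Lemma \ref{l:curve}: a slicing lemma for curves}\label{s:slicing}

We begin with a statement in which no vector field appears. Let $\gamma=(\ts,\xs):[0,S]\to[0,\tau]\times\R^n$ be absolutely continuous, with $\dot\ts\ne0$ a.e.\ and $\ts(0)=\ts(S)=\tau$. Let $Q:[0,\tau]\to GL(n)$ be absolutely continuous.

Let $t\in(0,\tau)$ be a regular level. A \emph{$t$-cover} is a finite, possibly empty, family of intervals $[a_i,c_i]\subset[0,S]$ such that
\[
a_1<c_1<a_2<\dots<c_k,\qquad\ts(a_i)=\ts(c_i)=t,\qquad\{\ts\le t\}\subset\bigcup_i[a_i,c_i].
\]
Its \emph{cost} is $\sum_i|Q(t)(\xs(c_i)-\xs(a_i))|$. There are finitely many $t$-covers. One of them consists of the components of $\{\ts\le t\}$. We denote the least cost by $\Cc(t)$, and call a cover \emph{optimal} if it attains it. If $Q$ is differentiable at $t$ and $s\in\ts^{-1}(t)$, we set
\[
v(s):=Q(t)\,\frac{\dot\xs(s)}{\dot\ts(s)}+\dot Q(t)\,\xs(s).
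\]

\begin{lemma}\label{l:slicing}
\begin{enumerate}
\item[(i)] $\Cc(t)$ is at most the diameter of $Q(t)\gamma_t$. For an optimal cover, the open balls with diameters $[Q(t)\xs(a_i),Q(t)\xs(c_i)]$ are pairwise disjoint.
\item[(ii)] Let $h:(0,\tau)\to[0,\infty]$ be measurable. Suppose that for a.e.\ $t$ some optimal $t$-cover satisfies $\sum_i|v(c_i)-v(a_i)|\le h(t)$. Then
\[
|Q(\tau)(\xs(S)-\xs(0))|\le\int_0^\tau h\,dt .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the slice is not empty, the single interval from the first to the last point of $\ts^{-1}(t)$ is a cover. This gives the first assertion. Let $\ell_i$ be the diameters of the balls of an optimal cover, and let $i<j$. Replacing the intervals with indices $i,\dots,j$ by $[a_i,c_j]$ gives another cover. Hence $|Q(t)(\xs(c_j)-\xs(a_i))|\ge\ell_i+\ell_j$. By the triangle inequality, the centres of the $i$-th and $j$-th balls are at distance at least $(\ell_i+\ell_j)/2$.

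(ii) The finite measure $m:=\ts_\#(|\dot\xs|\,ds)$ is absolutely continuous, because $\dot\ts\neq0$ a.e. So the function
\[
\Phi(t):=\|Q\|_\infty\,m([0,t])+m([0,\tau])\int_0^t|\dot Q|
\]
is absolutely continuous. We first show that
\begin{equation}\label{e:mono}
\Cc(t')-\Cc(t)\le\Phi(t')-\Phi(t)\qquad\text{for regular levels }t<t'.
\end{equation}
Let $\{[a_i,c_i]\}$ be an optimal $t$-cover. Put $U:=\bigcup_i[a_i,c_i]$ and $U':=U\cup\{\ts\le t'\}$. The points $a_i,c_i$ are interior to $\{\ts\le t'\}$, so the components of $U'$ form a $t'$-cover. On $U'\setminus U$ we have $t<\ts\le t'$. Split the increment of $\xs$ on each component of $U'$ into its increments on the intervals $[a_i,c_i]$ and the integral of $\dot\xs$ over the rest. This gives
\[
\Cc(t')\le\sum_i|Q(t')(\xs(c_i)-\xs(a_i))|+\|Q\|_\infty\,m((t,t']).
\]
Since $\sum_i|\xs(c_i)-\xs(a_i)|\le m([0,\tau])$, we obtain \eqref{e:mono}.

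Next we estimate the right derivative of $\Cc$. Let $t$ be a regular level at which $Q$ is differentiable, and let $\{[a_i,c_i]\}$ be an optimal cover as in the hypothesis. Choose $\delta>0$ so that the intervals $[a_i-\delta,c_i+\delta]$ are disjoint and contained in $(0,S)$. If $t'>t$ is close to $t$, then $\ts>t'$ outside the interiors of these intervals. Let $a_i'$ and $c_i'$ be the first and the last point of $[a_i-\delta,c_i+\delta]$ at which $\ts\le t'$. For regular $t'$, the intervals $[a_i',c_i']$ form a $t'$-cover.

Since $\ts>t$ outside $U$, we have $a'_i\to a_i$ and $c'_i\to c_i$ as $t'\downarrow t$. The curve is differentiable at $a_i$ with $\dot\ts(a_i)\ne0$, and so
\[
Q(t')\xs(a_i')=Q(t)\xs(a_i)+(t'-t)\,v(a_i)+o(t'-t).
\]
The same holds at $c_i$. Therefore
\begin{equation}\label{e:dini}
\Cc(t')\le\Cc(t)+(t'-t)\,h(t)+o(t'-t)\qquad\text{as $t'\downarrow t$ along regular levels.}
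\end{equation}

By \eqref{e:mono}, $\Cc-\Phi$ extends to a nonincreasing function on $(0,\tau)$. The increments of such a function are bounded above by the integral of its pointwise derivative. By \eqref{e:dini}, this derivative is at most $h-\dot\Phi$ almost everywhere. Hence $\Cc(t')\le\Cc(t)+\int_0^\tau h$ for regular levels $t<t'$.

It remains to look at the two ends. The cover by the components of $\{\ts\le t\}$ shows that $\Cc(t)\le\Phi(t)$, which tends to $0$ as $t\downarrow0$. Outside an optimal $t'$-cover we have $\ts>t'$, and thus
\[
|Q(t')(\xs(S)-\xs(0))|\le\Cc(t')+\|Q\|_\infty\,m((t',\tau]).
\]
We conclude by letting $t\downarrow0$ and $t'\uparrow\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:curve}]
Write $Y=Y_\gamma$ and $Q(t):=A(t,Y(t))$. The function
\[
z(s):=Q(\ts(s))\big(\xs(s)-Y(\ts(s))\big)
\]
is continuous and vanishes at $s=0$, but not identically. For $\eps<\max|z|$, let $s_*$ be the first parameter at which $|z|=\eps$. Stop $\gamma$ at $s_*$ and continue it by the \emph{closing arc}
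\[
t\longmapsto\big(t,\,Y(t)+Q(t)^{-1}z(s_*)\big),\qquad t\in[\ts(s_*),\tau].
\]
Lemma \ref{l:slicing} applies to the resulting curve, which we still denote by $(\ts,\xs)$. For this curve $|z|\le\eps$ throughout and $|Q(\tau)(\xs(S)-\xs(0))|=\eps$.

For a.e.\ $t$, define the $BV_\loc$ map
\[
f(\zeta):=Q(t)\big[\bb(t,Y(t)+Q(t)^{-1}\zeta)-\bb(t,Y(t))\big]+\dot Q(t)Q(t)^{-1}\zeta .
\]
Let $s\in\ts^{-1}(t)$. By \eqref{e:fb} and a direct computation on the closing arc,
\[
v(s)-\frac d{dt}\big(Q(t)Y(t)\big)=\begin{cases}f(z(s))&\text{if }s<s_*,\\ 0=f(0)&\text{if }s>s_*.\end{cases}
\]
Take an optimal $t$-cover $\{[a_i,c_i]\}_{i\le k}$. The closing arc crosses the level $t$ at most once, so among the endpoints only $c_k$ can lie on it. Put $P_i:=z(a_i)$ and $P_i':=z(c_i)$, except that $P'_k:=0$ if $c_k>s_*$. Then
\[
\sum_i|v(c_i)-v(a_i)|=\sum_i|f(P_i')-f(P_i)| .
\]
All the points $P_i,P_i'$ are Lebesgue points of $f$. They belong to $\overline{B_\eps}$ and to $\Psi(\gamma_t\cup\{Y(t)\})$, where $\Psi(x):=Q(t)(x-Y(t))$ and $\gamma_t$ is the slice of the original curve.

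If $t\notin I^\eps_\gamma$, all these points are $0$, because $Q\ge\Id$, and the sum vanishes. Suppose that $t\in I^\eps_\gamma$. The open balls with diameters $[P_i,P_i']$ lie in $B_{2\eps}$. By Lemma \ref{l:slicing}(i), their diameters add up to at most $3\eps$, and no point belongs to more than two of them. Since $\Id\le Q\le\lambda\,\Id$, the chain rule gives
\[
|Df|\le L_\gamma(t)\,\Ll^n+\Psi_\#\tilde\mu_t,\qquad
\tilde\mu_t:=\det Q\,\Big(\lambda\big(|\nabla\bb|-\Lambda\big)_+\Ll^n+\big|Q(\xi\otimes\nu)Q^{-1}\big|\,|D^s\bb_t|\Big).
\]
Apply Lemma \ref{l:potential} in each ball. The term $L_\gamma(t)\Ll^n$ contributes at most $C_nL_\gamma(t)$ times the diameter of the ball. Summing over the balls,
\begin{equation}\label{e:sum}
\sum_i|f(P'_i)-f(P_i)|\le C_n\eps L_\gamma(t)+C_n\int_{\{|\Psi|<2\eps\}}\Big(\min_{y\in\gamma_t\cup\{Y(t)\}}|Q(t)(x-y)|\Big)^{1-n}d\tilde\mu_t(x).
\end{equation}

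On the domain of integration we have $|x-Y(t)|<2\eps$. For small $\eps$, the matrix $Q(t)A(t,x)^{-1}$ and its inverse therefore have operator norm at most $2$ there. So we can replace $Q(t)$ by $A(t,x)$ throughout the integral in \eqref{e:sum}, at the price of a dimensional constant and of enlarging the domain to $\{|A(t,x)(x-Y(t))|<4\eps\}$.

Let $h(t)$ be the resulting bound for $t\in I^\eps_\gamma$, and let $h(t)=0$ otherwise. Lemma \ref{l:slicing}(ii) gives $\eps\le\int_0^\tau h\,dt$, which is \eqref{e:curve}.
\end{proof}

\section{Proof of Theorems \ref{T:range} and \ref{T:critical}: the range of exponents}\label{s:range}

Put $\kappa:=1-1/n$ and define $r\in[1,n]$ by $1/r=1-\kappa/q$. Then $\theta=\kappa r/p$. Condition \eqref{e:space} says that $p\ge r$, and that $p>n$ if $q=1$.

\begin{proof}[Proof of Theorem \ref{T:range}(i)]
Fix $R$ and set
\[
\Gamma(t):=\|\nabla\bb(t,\cdot)\|_{L^p(B_R)},\qquad U(t):=1+\|u(t,\cdot)\|_{L^q(B_{R+1})},\qquad\Lambda:=\Gamma\,U^\theta .
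\]
By \eqref{e:time}, $\Lambda\in L^1(0,T)$. We check \eqref{e:crit}. Its integrand vanishes if $p=\infty$, and at the times when $\Gamma=0$. In the other cases we claim that
\begin{equation}\label{e:holder}
\int_{B_R}(Mu)^\kappa\big(|\nabla\bb|-\Lambda\big)_+\,dx\le C\,U^\kappa\,\Gamma^{p/r}\Lambda^{1-p/r}=C\Lambda .
\end{equation}
If $q>1$, this follows from H\"older's inequality with exponents $q/\kappa$ and $r$, the maximal inequality, and the bound $\int_{B_R\cap\{|\nabla\bb|>\Lambda\}}|\nabla\bb|^r\le\Lambda^{r-p}\Gamma^p$. If $q=1$, then $r=n<p$. The weak maximal inequality gives $\int_E(Mu)^\kappa\le CU^\kappa\Ll^n(E)^{1/n}$ for $E\subset B_R$. By the layer-cake formula and Chebyshev's inequality, the left side of \eqref{e:holder} is then at most $CU^\kappa\int_\Lambda^\infty(\Gamma/\ell)^{p/n}\,d\ell$. This proves \eqref{e:holder}, and Theorem \ref{T:main} applies.
\end{proof}

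\begin{remark}
The proof uses only that $\Gamma U^\theta\in L^1(0,T)$. A condition of this form, with a larger exponent and a smaller range of $(p,q)$, appears in the heuristic discussion of \cite[\S1.2]{HUY}.
\end{remark}

We turn to the examples. If $1/p+\kappa/q>1$, then $p,q<\infty$. In this case \cite[Theorem 1.1]{BCK} provides a compactly supported divergence-free field in $C_t(W^{1,p}\cap L^{q'})$ and two distinct solutions in $C_tL^q$ with the same datum. Their difference proves Theorem \ref{T:range}(ii) for all $\alpha,\beta$. Two cases remain, and we treat them together on $[0,T]\times\T^n$.
\begin{enumerate}
\item[(A)] Condition \eqref{e:time} fails, so that $p,\beta<\infty$. We set $\mathcal X:=L^\beta_tL^q_x$ and $\mathcal Y:=L^\alpha_tW^{1,p}_x$.
\item[(B)] The setting of Theorem \ref{T:critical}. We set $\mathcal X:=C_tL^1_x$, and we let $\mathcal Y$ be the space of fields in $C_tW^{1,n}_x$ with gradient in $C_tL^{n,s}_x$.
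\end{enumerate}
We use convex integration in the form introduced in \cite{MS1}. In case (A) the building blocks are intermittent in time, as in \cite{CL}. In case (B) they are travelling bumps, as in \cite{MSA,BCD}. We take their velocities unbounded, as suggested in \cite{HUY}, and cut them off logarithmically.

\begin{lemma}\label{l:blocks}
Let $e\in\{\pm e_1,\dots,\pm e_n\}$. There are smooth functions $\Theta_k$ and smooth fields $W_k,Z_k$, for $k\in\mathbb N$, with the following properties.
\begin{enumerate}
\item[(a)] $\diver W_k=0$ and $\partial_t\Theta_k+\diver(\Theta_kW_k)=\diver Z_k$.
\item[(b)] $\Theta_kW_k=g_k(t)P_k(t,x)\,e$. Here $g_k$ and $P_k(t,\cdot)$ are smooth, nonnegative, $\frac1k$-periodic in each of their variables, and have average $1$.
\item[(c)] $\|\Theta_k\|_{\mathcal X}+\|W_k\|_{\mathcal Y}+\|Z_k\|_{L^1_{t,x}}+\int_0^T\|\Theta_k\|_{L^1_x}\|W_k\|_{L^1_x}\,dt\to0$ as $k\to\infty$.
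\end{enumerate}
In case (B), moreover, $\Theta_k\ge0$ and $g_k\equiv1$.
\end{lemma}

\begin{proof}
By symmetry we take $e=e_1$, and we write $x=(x_1,x')$.

(A) Choose $\omega\in C_c^\infty((0,1)^{n-1};\R^{n-1})$ such that $\phi:=\diver\omega$ has $\int\phi^2=1$. Choose $h\in C_c^\infty(0,1)$ with $\int h^2=1$. For $N\ge k$ put $\delta:=N^{-\beta n/r}$. Extend $\phi(N\cdot)$, $\omega(N\cdot)$ and $h(\cdot/\delta)$ periodically from the unit cube. Evaluate the first two at $kx'$ and the third at $kt$, and call the results $\phi_k,\omega_k,h_k$. Then $\diver\omega_k=kN\phi_k$. Define
\[
\Theta_k:=\frac{N^n}k\,h_k\phi_k,\qquad W_k:=\frac k{N\delta}\,h_k\phi_k\,e_1,\qquad Z_k:=\frac{N^{n-1}}{k^2}\,h_k'\,(0,\omega_k).
\]
Property (a) holds, and (b) holds with $g_k=h_k^2/\delta$ and $P_k=N^{n-1}\phi_k^2$. By scaling,
\begin{gather*}
\|\Theta_k\|_{\mathcal X}\le\frac Ck\,N^{n-\frac{n-1}q}\delta^{\frac1\beta}=\frac Ck,\qquad\|Z_k\|_{L^1_{t,x}}\le\frac Ck,\qquad\int_0^T\|\Theta_k\|_{L^1_x}\|W_k\|_{L^1_x}\,dt\le CN^{1-n},\\
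\|W_k\|_{\mathcal Y}\le Ck^2\,\delta^{\frac1\alpha-1}N^{-\frac{n-1}p}=Ck^2N^{\frac{n\beta}r\left(1-\frac1\alpha-\frac\theta\beta\right)}.
\end{gather*}
The last exponent is negative because \eqref{e:time} fails. So (c) holds if $N=N(k)$ is large enough.

(B) Let $\zeta\in C_c^\infty(B_{1/2})$ be equal to $1$ on $B_{1/4}$. The field $\bar w:=(\partial_2(\zeta x_2),-\partial_1(\zeta x_2),0,\dots,0)$ is divergence-free and equals $e_1$ on $B_{1/4}$. With $N:=2^k$, set
\[
w(x):=\frac1N\sum_{j=0}^{N-1}\bar w(2^jx).
\]
Then $w=e_1$ on $B_{2^{-N-1}}$ and $\|w\|_{L^n}\le C/N$. The gradients of the summands live on disjoint dyadic annuli. Hence $|\nabla w|\le C(N|x|)^{-1}\mathbf 1_{\{2^{-N-1}\le|x|\le1/2\}}$, which gives $\|\nabla w\|_{L^{n,s}}\le CN^{1/s-1}$. Take $0\le\psi\in C_c^\infty(B_{2^{-N-1}})$ with $\int\psi=1$, and extend $w$ and $\psi$ periodically. Define
\[
\Theta_k:=\frac1k\,\psi\big(k(x-kte_1)\big),\qquad W_k:=k\,w\big(k(x-kte_1)\big),\qquad Z_k:=0 .
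\]
Since $W_k=ke_1$ on the support of $\Theta_k$, properties (a) and (b) hold with $g_k\equiv1$. Property (c) follows from $\|\Theta_k(t)\|_{L^1}=1/k$ and $\|W_k\|_{\mathcal Y}\le Ck^22^{k(1/s-1)}$.
\end{proof}

Fix an open interval $I\Subset(0,T)$. We call $(u,\bb,\RR)$ a \emph{subsolution} if its entries are smooth, have compact support in $I\times\T^n$, and satisfy
\[
\diver\bb=0,\qquad\partial_tu+\diver(\bb u+\RR)=0 .
\]

\begin{lemma}\label{l:step}
For every subsolution $(u,\bb,\RR)$ and every $\eps>0$ there is a subsolution $(\tilde u,\tilde\bb,\tilde\RR)$ with
\[
\|\tilde u-u\|_{\mathcal X}+\|\tilde\bb-\bb\|_{\mathcal Y}+\|\tilde\RR\|_{L^1_{t,x}}\le\eps,\qquad\|\tilde\bb\tilde u-\bb u\|_{L^1_{t,x}}\le n\|\RR\|_{L^1_{t,x}}+\eps .
\]
In case (B) we can also require that $\tilde u\ge u-\eps$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(I;[0,1])$ be equal to $1$ on the time support of $\RR=(R_1,\dots,R_n)$. For $\delta>0$ put $a_{\pm e_i}:=\frac12\chi\,\big(\sqrt{R_i^2+\delta^2}\pm R_i\big)\ge0$. Then $\RR=\sum_ea_e\,e$ and $\sum_e\|a_e\|_{L^1}\le n\|\RR\|_{L^1}+nT\delta$. We remove these $2n$ terms one after the other.

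It is enough to prove the following. Given a subsolution $(u,\bb,\RR)$, a direction $e$ and $0\le a\in C_c^\infty(I\times\T^n)$, there are subsolutions $(u+v_k,\bb+w_k,\RR-ae+S_k)$ such that
\begin{equation}\label{e:substep}
\|v_k\|_{\mathcal X}+\|w_k\|_{\mathcal Y}+\|S_k\|_{L^1}\to0,\qquad\|(\bb+w_k)(u+v_k)-\bb u\|_{L^1}\to\|a\|_{L^1},
\end{equation}
and in case (B) also $\inf v_k\ge-o(1)$.

Let $\tilde\chi\in C_c^\infty(I;[0,1])$ be equal to $1$ on the time support of $a$. Put $H_k(t):=\int_0^t(g_k-1)$, so that $|H_k|\le1/k$. Define
\[
w_k:=\tilde\chi W_k,\qquad v_k:=a\Theta_k+v_k^c,\qquad v_k^c:=-H_k\,\partial_ea-\int_{\T^n}a\Theta_k\,dx .
\]
By (c), $v_k\to0$ in $\mathcal X$ and $w_k\to0$ in $\mathcal Y$. In case (B) we have $v_k\ge-\|a\|_\infty\|\Theta_k\|_{\mathcal X}$. Since $v_k$ has zero average in space, (a) and (b) give
\begin{gather*}
\partial_tv_k+\diver(a\Theta_kW_k-ae)=\diver(aZ_k)+f_k-\int_{\T^n}f_k\,dx,\\
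f_k:=\Theta_k\partial_ta-Z_k\cdot\nabla a-H_k\,\partial_t\partial_ea+g_k(P_k-1)\,\partial_ea .
\end{gather*}
Let $\mathcal K\in L^1(\T^n;\R^n)$ be the kernel of $\nabla\Delta^{-1}$, so that $\diver(\mathcal K*f)=f-\int f$. We obtain a subsolution by setting
\[
S_k:=-\big(\mathcal K*f_k+aZ_k+\bb v_k+w_ku+w_kv_k^c\big).
\]
By (c), the last four terms of $S_k$ and the first three terms of $f_k$ tend to $0$ in $L^1$.

For the last term of $f_k$, note that (b) gives $|\int\varphi\,(P_k-1)\,dx|\le C_n\|\nabla\varphi\|_\infty/k$ for $\varphi\in C^1(\T^n)$. Hence, for any smooth kernel $\mathcal K'$ and uniformly in $t$,
\[
\big\|\mathcal K*\big((P_k-1)\partial_ea\big)\big\|_{L^1_x}\le2\|\mathcal K-\mathcal K'\|_{L^1}\|\partial_ea\|_\infty+C(\mathcal K',a)/k .
\]
Smooth kernels are dense in $L^1$ and $\int_0^Tg_k\le T+1$, so $S_k\to0$ in $L^1$. Finally,
\[
(\bb+w_k)(u+v_k)-\bb u=a\,g_kP_k\,e+\bb v_k+w_ku+w_kv_k^c,
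\]
and $\iint a\,g_kP_k\to\iint a$ by (b). This proves \eqref{e:substep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:range}(ii) and of Theorem \ref{T:critical}]
Take a nonzero $u^0\in C_c^\infty(I\times\T^n)$ with zero average in space and $|u^0|\le1/2$. Then $(u^0,0,-\mathcal K*\partial_tu^0)$ is a subsolution. Fix $0<\eps<\min\{1/2,\|u^0\|_{\mathcal X}\}$. Apply Lemma \ref{l:step} repeatedly, with tolerance $\eps2^{-j}$ at the $j$-th step, $j\geq1$.

The resulting subsolutions satisfy $u^j\to u$ in $\mathcal X$, $\bb^j\to\bb$ in $\mathcal Y$ and $\RR^j\to0$ in $L^1$. The products $\bb^ju^j$ form a Cauchy sequence in $L^1$. Along a subsequence they converge almost everywhere to $\bb u$, so $\bb u\in L^1$ is their limit. Thus $\bb$ is divergence-free, and $u$ is a solution that vanishes for $t\notin I$. It is not zero, because $\|u-u^0\|_{\mathcal X}\le\eps$. In case (B) we also have $u\ge u^0-\eps\ge-1$.

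Case (B) is Theorem \ref{T:critical}, and it gives Theorem \ref{T:range}(ii) for $(p,q)=(n,1)$ and all $\alpha,\beta$. Case (A) gives Theorem \ref{T:range}(ii) when \eqref{e:time} fails.
\end{proof}

\begin{remark}
For the field of Theorem \ref{T:critical}, the functions $1$ and $1+u$ are distinct nonnegative solutions with the same datum. By the superposition principle \cite{AC}, integral curves are then non-unique for a set of starting points of positive measure. This is the endpoint $W^{1,n}$ left open in \cite{BCD}. We do not claim that this field is bounded.
\end{remark}

\end{document}
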